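\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\HH}{\mathcal{H}}

\title{A sampling formula for branching processes with rare neutral mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a critical Galton-Watson process with neutral mutations, with about $n$ ancestors and a small mutation probability $p$, conditioned to non-extinction. The reproduction law is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. We obtain an analogue of the Ewens sampling formula for the \emph{living} population. Given its size $N$, and leaving aside the oldest allele, the numbers of alleles with $j=1,2,\dots$ copies are asymptotically independent Poisson variables with means $pNG_j$, where $G$ is the Green function of a clone. This holds in total variation, for all family sizes at once. For $\alpha\ne\sqrt2$ it holds if and only if $p$ is negligible compared with an explicit threshold, regularly varying with index $-\max(\alpha-1,2/\alpha-1)$. At the threshold, which includes Bertoin's finite variance regime, the formula is correct up to a tight factor. As a consequence, when $\alpha<2$, samples of mutants follow Pitman's sampling formula with parameters $(2-\alpha,0)$.
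\end{abstract}
\noindent\textbf{Keywords.} Branching process; Neutral mutations; Allelic partition; Ewens sampling formula; Q-processes; Domain of attraction of $\alpha$-stable laws.

\section{Introduction, model and main results}

In a Galton-Watson process the members of each generation have independent and identically distributed numbers of children. When the mean is one the population dies out, and much of the classical theory describes it on the event that this has not yet happened. We have in mind the theorems of Kolmogorov and Yaglom, their extension to infinite variance by Slack \cite{Slack}, and the $Q$-process of Lamperti and Ney; see \cite{AN} for background.

Suppose now that each child, with probability $p$, carries a new allele instead of that of its mother, and that this has no effect on reproduction. Grouping individuals by allele gives the allelic partition. For populations of constant size governed by Kingman's coalescent, its law is the Ewens sampling formula \cite{Ewens}: the numbers of alleles with $j=1,2,\dots$ copies are independent Poisson variables with means $\theta/j$, conditioned on the total number of copies (see also \cite{ABT}).

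Bertoin \cite{B1,B2} found a counterpart of this formula for the \emph{total progeny} of a Galton-Watson process, and a limit theorem for the tree of alleles when mutations are rare. Blancas and Rivero \cite{BR} studied his model under conditioning to non-extinction and for reproduction laws with infinite variance. These works count all the individuals who ever lived, which allows a coding by random walks. The Ewens formula concerns the individuals alive at a given time, and for them that coding is not available.

Less is known about the living population. Griffiths and Pakes \cite{GP} computed the expected number of alleles with $j$ copies. Laws of large numbers and moments have been obtained for coalescent point processes and splitting trees \cite{Lambert,CL,CH}. Harris, Johnston and Pardo \cite{HJP} described the genealogy of a sample of fixed size in the case of infinite variance. For coalescents with multiple collisions, the sampling probabilities satisfy a recursion due to M\"ohle \cite{Mohle} that has been solved only in special cases; see also \cite{AMO}. For large samples from these coalescents there are laws of large numbers \cite{BBS,BBL} and fluctuation results for finitely many statistics \cite{DDS,Kersting,BDDK}. Our purpose is to give a formula for the law of the whole allelic partition of a Galton-Watson generation, from the singletons to the largest families.

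Let $\xi$ be the number of children of a typical individual and $f$ its generating function. We assume that $\EE\xi=1$, that the support of $\xi$ has greatest common divisor one, and that
\begin{equation}\label{hyp}
\psi(\lambda):=f(1-\lambda)-1+\lambda\quad\text{is regularly varying at $0$ with index }\alpha\in(1,2].
\end{equation}
This holds with $\alpha=2$ if the variance is finite and positive. For $\alpha<2$ it means that $\PP(\xi>k)$ is regularly varying with index $-\alpha$, as in \cite{BR}. For large $k$ and $n$ we define $b(k)$ and $g=g(n)$ by
\[
k\,\psi\big(1/b(k)\big)=1,\qquad g(n)=\Big\lceil\frac1{n\psi(1/n)}\Big\rceil .
\]
These are regularly varying with indices $1/\alpha$ and $\alpha-1$. A population of size $n$ changes by an amount of order $b(n)$ in one generation, and by an amount of order $n$ in $g(n)$ generations.

For each $n$, let $\{Z_s:s\in\mathbb Z_+\}$ be the process started from $a=a(n)$ ancestors who share the same allele, with mutation probability $p=p(n)>0$. We assume that for some $x>0$,
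\begin{equation}\label{regime}
a(n)\sim xn\qquad\text{and}\qquad \sup_n p(n)g(n)<\infty .
\end{equation}
The second condition says that mutations are rare: their mean number on an ancestral line is bounded. We observe generation $g$, whose size is $N:=Z_g$. The process is conditioned to non-extinction either by using $\PP(\cdot\mid N>0)$ or by using the law $\PP^\uparrow$ of the $Q$-process, which has density $N/a$ on the first $g$ generations.

Among the alleles present in generation $g$ we set aside the oldest one, breaking ties at random. Let $A_j$ be the number of other alleles with exactly $j$ copies, and $A=(A_j:j\ge1)$. The pair $(N,A)$ determines the sizes of all the allelic sub-populations.

The carriers of a new allele form a Galton-Watson process $Z^{(c)}$ started from one individual, with generating function $f(p+(1-p)s)$. We write
\[
G_j=\sum_{t\ge0}\PP(Z^{(c)}_t=j),\qquad j\geq 1,
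\]
for its Green function. For $k\ge1$ and a sequence $\mathbf m=(m_j:j\ge1)$ of non-negative integers with finite sum, the sampling formula is
\begin{equation}\label{formula}
q_k(\mathbf m)=\prod_{j\ge1}e^{-pkG_j}\frac{(pkG_j)^{m_j}}{m_j!}.
\end{equation}
We measure its accuracy by the ratio between the true probability of the observed configuration and the value given by the formula,
\[
\Lambda_n=\frac{\PP(A=\mathbf m\mid N=k)}{q_k(\mathbf m)}\bigg|_{(k,\mathbf m)=(N,A)} .
\]
The relevant scale for the mutation probability is
\[
p_c(n)=\min\Big\{\frac1{g(n)},\ \frac n{b(n)^2}\Big\}.
\]
For large $n$ the minimum is the first term if $\alpha>\sqrt2$ and the second if $\alpha<\sqrt2$.

\begin{theorem}\label{Tmain}
Assume (\ref{hyp}), (\ref{regime}) and $\alpha\neq\sqrt2$. The following holds under $\PP(\cdot\mid N>0)$ and under $\PP^\uparrow$.
\begin{enumerate}
\item[i)] If $p/p_c\to0$, then $\Lambda_n\to1$ in probability. Equivalently,
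\[
\sum_{\mathbf m}\big|\PP(A=\mathbf m\mid N)-q_N(\mathbf m)\big|\longrightarrow0\quad\text{in probability.}
\]
\item[ii)] If $p/p_c$ is bounded, then the sequence $\log\Lambda_n$ is tight.
\end{enumerate}
\end{theorem}

The regime of \cite{B2}, with finite variance and $p\sim c/n$, falls under (ii). So does every sequence satisfying (\ref{regime}) when $\alpha>\sqrt2$. If $\alpha<2$, a mutation probability of order $1/n$ falls under (i). Statement (ii) implies that any property of the allelic partition which has probability tending to one under (\ref{formula}) also has probability tending to one in the branching population.

The next result shows that both conditions are necessary.

\begin{theorem}\label{Tsharp}
In the setting of Theorem \ref{Tmain}, if $\Lambda_n\to1$ in probability then $p/p_c\to0$. If $p/p_c\to\infty$ along a subsequence, then $\Lambda_n\to\infty$ in probability along that subsequence.
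\end{theorem}

Finally, when $\alpha<2$ formula (\ref{formula}) has a scaling limit that depends only on $\alpha$. It is Pitman's sampling formula \cite{P95} with parameters $(2-\alpha,0)$.

\begin{theorem}\label{Tpitman}
In the setting of Theorem \ref{Tmain}, suppose that $\alpha<2$, $np\to\infty$ and $p/p_c\to0$. Draw $k$ individuals independently and uniformly among those in generation $g$ who do not carry the ancestral allele. The probability that their alleles induce a given partition of $\{1,\dots,k\}$, with blocks of sizes $k_1,\dots,k_r$, converges to
\begin{equation}\label{pitman}
\frac{(2-\alpha)^{r-1}(r-1)!}{(k-1)!}\prod_{i=1}^r\frac{\Gamma(k_i+\alpha-2)}{\Gamma(\alpha-1)} .
\end{equation}
\end{theorem}

If new alleles arrived from outside as a Poisson flow of constant rate $pN$, then (\ref{formula}) would be exact. This observation goes back to Karlin and McGregor \cite{KM}, and it underlies the Poisson random field model of Sawyer and Hartl \cite{SH}. In our model the rate is proportional to the total size of the very families being counted, and $N$ is known only at the end. Moreover, the number of alleles can be a power of $n$, so that small relative errors in the rate may be visible in total variation. We deal with the feedback by exploring the tree of alleles in order of birth, and with the dependence on $N$ by a change of variable in the size of the oldest family.

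\begin{remark}
The value $\sqrt2$ was found by Delmas, Dhersin and Siri-J\'egousse \cite{DDS} and Kersting \cite{Kersting} in the study of the number of mutations on Beta-coalescent trees; see also \cite{BDDK}. It is the index at which the Poisson noise of the mutations and the stable noise of the tree have the same order. The proof of Theorem \ref{Tsharp} uses the same competition. Theorem \ref{Tmain} shows that no other statistic of the partition creates a stronger obstruction.
\end{remark}

\begin{remark}\label{Rages}
The proof of Theorem \ref{Tmain} also applies when ages are recorded; the mean attached to alleles of age $t$ with $j$ copies is then $pN\,\PP(Z_t^{(c)}=j)$. For $\alpha=\sqrt2$, Theorems \ref{Tmain} and \ref{Tpitman} hold with $p_c=g^{-1-\varepsilon}$ for any $\varepsilon>0$ (see Appendix \ref{appB}), but we do not determine the exact threshold. We do not identify a limit law for $\Lambda_n$ in (ii).
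\end{remark}

Section \ref{prel} collects the estimates that we need. In Section \ref{cond} we construct the population one allele at a time and describe it on the event of non-extinction. Section \ref{asym} contains the proofs of the three theorems. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{prel}

From now on $n$ is large, and $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We refer to \cite{BGT} for regular variation. The function $\psi$ is strictly convex, and $c\lambda^2\le\psi(\lambda)=o(\lambda)$. Hence $g\to\infty$, $g=O(n)$, $p\to0$, and $(1-p)^g\ge c_0$ for some $c_0>0$. Also, $b(k)/k$ is decreasing, and $n\le b(ng)\sim n$.

Let $Q_t$ be the probability that one individual has descendants $t$ generations later, so that $Q_{t+1}=Q_t-\psi(Q_t)$. Slack \cite{Slack} proved that under (\ref{hyp}),
\begin{equation}\label{slack}
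\frac{\psi(Q_t)}{Q_t}\sim\frac1{(\alpha-1)t}.
\end{equation}
He also proved that, for the process with one ancestor, the law of $Q_tZ_t$ given $Z_t>0$ converges to a law on $(0,\infty)$ with mean one. Thus $Q_t$ is regularly varying with index $-1/(\alpha-1)$, and
\begin{equation}\label{nQ}
nQ_{\lceil sg\rceil}\to((\alpha-1)s)^{-1/(\alpha-1)}\quad(s>0),\qquad\qquad p\sum_{t\le g}Q_t\to0 .
\end{equation}
It follows too that $N/n$ converges in law to a compound Poisson variable $\zeta$ with mean $x$, and that $\PP(N>0)\to\PP(\zeta>0)>0$. Consequently the probability of a sequence of events of the first $g$ generations tends to zero under $\PP^\uparrow$ if and only if it does under $\PP(\cdot\mid N>0)$. So it is enough to work under $\PP$ on the event $\{N>0\}$.

Let $\tilde f=p+(1-p)f$, with iterates $\tilde f_t$. This is the generating function of a process $\tilde Z$, started from one individual, in which each individual is made sterile with probability $p$. There are constants $c_1,c_2,c_3>0$ such that
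\begin{equation}\label{lower}
\PP(c_1\le Q_tW\le c_2)\ge c_3Q_t\qquad\text{for }1\le t\le g\text{ and }W\in\{\tilde Z_t,Z_t^{(c)}\}.
\end{equation}
Indeed, $W$ counts a subset of the $t$-th generation of a critical tree, and each member of that generation belongs to the subset with probability $(1-p)^t\ge c_0$. Given the tree, the subset therefore contains a proportion at least $c_0/2$ of the generation with probability at least $c_0/2$. Now (\ref{lower}) follows from Slack's theorem.

For $t\ge1$, let $F_t$ be the number of children, mutant or not, of the $Z^{(c)}_{t-1}$ carriers of an allele. Its generating function is $\Phi_t=f\circ\tilde f_{t-1}=(\tilde f_t-p)/(1-p)$. Given $F_t$, the variable $Z_t^{(c)}$ is binomial with parameters $(F_t,1-p)$. We put
\[
\rho_t(j)=\PP(F_t=j)\quad(j\ge1),\qquad v_t=\PP(F_t>0),
\]
and denote by $\nu$ the law of the sum of $a$ independent copies of $F_g$. Since $1-\tilde f(s)\le(1-p)(1-s)$, we have
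\begin{equation}\label{vt}
v_t\le Q_t,\qquad p\sum_{s\ge t}v_s\le Q_t,\qquad\sum_jj\rho_t(j)\le1 .
\end{equation}
The following local estimate is proved in Appendix \ref{appA}.

\begin{lemma}\label{Llocal}
There is $\kappa\in(0,1)$ with the following property. For every $\delta>0$ there is $C$ such that for $\delta g\le t\le g$ and all integers $j,k\ge0$,
\[
n\,|j\rho_t(j)-k\rho_t(k)|+|j\nu(j)-k\nu(k)|\le C\min\big(1,|j-k|/n\big)^{\kappa}.
\]
In particular, $nj\rho_t(j)+j\nu(j)\le C\min(1,j/n)^\kappa$.
\end{lemma}

For a sequence $y=(y_t:1\le t<g)$ we define
\[
\|y\|^2=\frac pn\sum_{t=1}^{g-1}Q_ty_t^2,
\qquad\text{and we set}\qquad
V_t=pn\sum_{s=t}^gQ_s,\qquad h_n=\sum_{t=1}^g\sqrt{V_t}\,\frac{b(nt)}{nt}.
\]
The indicator of $\{t\ge s\}$ has norm at most $\sqrt{V_s}/n$. The threshold $p_c$ enters through the next lemma, proved in Appendix \ref{appB}.

\begin{lemma}\label{Lfluct}
We have the following estimates.
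\begin{enumerate}
\item[i)] $\EE\max_{t\le m}|Z_{g-t}-N|\le Cb(nm)$ for $1\le m\le g$.
\item[ii)] $\EE\|(Z_{g-t}-N)_t\|\le Ch_n$ and $p\sum_{t\le g}\sqrt{V_t}\le Ch_n$.
\item[iii)] $h_n\le C\sqrt{p/p_c}$.
\end{enumerate}
\end{lemma}

We will also use a known inequality between the binomial and Poisson laws:
\begin{equation}\label{binpoi}
\binom mk r^k(1-r)^{m-k}\le\frac1{1-r}\,e^{-mr}\frac{(mr)^k}{k!}.
\end{equation}
To check it, note that the logarithm of the ratio of the two probabilities is
$\sum_{i<k}\log\frac{1-i/m}{1-r}+m(r+\log(1-r))$. The terms of the sum decrease and are negative for $i>mr$. So the sum is at most $-\log(1-r)+\int_0^{mr}\log\frac{1-y/m}{1-r}\,dy$, and this integral equals $-m(r+\log(1-r))$.

We end with some notation that allows us to prove both parts of Theorem \ref{Tmain} together. We speak of \emph{Case I} when $p/p_c\to0$ and of \emph{Case II} when $p/p_c$ is bounded. A sequence of non-negative random variables is \emph{controlled} if it tends to zero in probability in Case I, and if it is tight in Case II. For instance, $pg$ and $h_n$ are controlled.

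Let $\mu_n,\mu_n'$ be measures on a countable set, where $\mu_n$ has mass at most one. We write $\mu_n\lhd\mu_n'$ if $\log^+(\mu_n(\omega)/\mu_n'(\omega))$ is controlled under $\mu_n$. In terms of
\[
d(C)=\limsup_n\sum_\omega\big(\mu_n(\omega)-C\mu'_n(\omega)\big)^+,
\]
this means that $d(1)=0$ in Case I, and that $d(C)\to0$ as $C\to\infty$ in Case II. This second form shows that $\lhd$ is transitive. It is preserved when the same map or Markov kernel is applied to both measures, and when either measure is changed by $o(1)$ in total variation.

\section{The population conditioned to non-extinction}\label{cond}

\subsection{Construction}

A \emph{founder} is an ancestor or a mutant. The \emph{clone} of a founder $u$ consists of $u$ and those descendants of $u$ that are not separated from it by a further mutation. The \emph{family} of $u$ is the tree formed by its clone together with all the children of members of the clone, cut at generation $g$. Thus a mutant is the root of its own family and a leaf of an older one.

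We regard a family as an \emph{unmarked} tree, so it does not tell which of its leaves are mutants. A member other than the root, in a generation before $g$, is a leaf if it is a mutant or has no children. This happens with probability
\[
\ell=p+(1-p)\PP(\xi=0)\ge\PP(\xi=0)>0 .
\]
Given the family, these leaves are mutants independently with probability $p/\ell$. By the general branching property (see \cite{B2}), the mutants found independent families, whose generation sizes are distributed as $(F_t:t\geq 1)$.

We may therefore build the population as follows. First draw the families of the ancestors. Then, for $s=1,\dots,g-1$ in turn, decide which leaves in generation $s$ are mutants and draw their entire families. At the very end, declare each individual of generation $g$ a mutant with probability $p$. This last step is postponed until Section \ref{last}.

A family founded in generation $g-t$ has \emph{age} $t$, and its \emph{size} is its number of members in generation $g$. The families of the ancestors are merged into a single family of age $g$, whose size has law $\nu$. The sizes of the families of ages $1,\dots,g$ add up to $N$. Let $\HH_t$ be the $\sigma$-field generated by the families of age at least $t$; it grows as $t$ decreases.

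For $1\le t<g$, let $Y_t$ be the point measure on $\mathbb N$ formed by the positive sizes of the families of age $t$. We write $K_t$ for its number of points and $|Y_t|$ for their sum. Let $\ell\bar Z_t$ be the number of individuals of generation $g-t$ who are mutants or have no children. These are the leaves in that generation of the families of age greater than $t$. The construction gives the following statement.

\begin{lemma}\label{Lcons}
For $1\le t<g$, the variable $\bar Z_t$ is $\HH_{t+1}$-measurable. Given $\HH_{t+1}$, the variable $K_t$ is binomial with parameters $(\ell\bar Z_t,\,pv_t/\ell)$, and the points of $Y_t$ are independent with law $\rho_t/v_t$. Given $Z_{g-t}$ alone, $\ell \bar Z_t$ is binomial with parameters $(Z_{g-t},\ell)$.
\end{lemma}

In particular, $Y_t$ has mean measure $pa\rho_t$, and $\EE|Y_t|\le pa$.

\subsection{The oldest family}

On $\{N>0\}$, let $\tau$ be the largest age of a family of positive size. Let $E$ be the event that $N>0$ and that there is only one such family of age $\tau$. On $E$ we denote its size by $X$.

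\begin{lemma}\label{Lgood}
We have $\PP(N>0,E^c)\to0$. For every $\eta>0$ there is $M$ such that, for large $n$, on $E$ and outside an event of probability $\eta$,
\[
\tau\ge g/M\qquad\text{and}\qquad X,N,\bar Z_1,\dots,\bar Z_{g-1}\in[n/M,Mn].
\]
In Case I, moreover, $\PP(E,\tau<g)\to0$ and $\mathbf 1_E(N-X)/n\to0$ in probability.
\end{lemma}

\begin{proof}
By Section \ref{prel}, $\limsup_n\PP(0<N<\varepsilon n)$ tends to zero with $\varepsilon$. Since $Z$ is a non-negative martingale,
\[
\PP\big(\max_sZ_s>Mn\big)\le\frac a{Mn},\qquad\PP\big(\min_{s\le g}Z_s\le\varepsilon^2n,\ N\ge\varepsilon n\big)\le\varepsilon .
\]
By Hoeffding's inequality, $\PP(|\bar Z_t-Z_{g-t}|>\varepsilon^2 n/2,\ Z_{g-t}\le Mn)$ is exponentially small in $n$, and there are only $O(n)$ values of $t$. This gives the bounds on $N$ and $\bar Z_t$, on the whole event $\{N>0\}$.

If $\tau<\delta g$ with $\delta\le 1$, then $N=\sum_{t<\delta g}|Y_t|$, and this sum has mean at most $\delta pga$. Hence
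\[
\PP(N>0,\tau<\delta g)\le\PP(0<N<\varepsilon n)+C\delta pg/\varepsilon .
\]
This gives the bound on $\tau$. With $\delta=1$ it also gives the assertions about Case I, because $N-X=\sum_{t<g}|Y_t|$ when $\tau=g$.

For $t\ge\delta g$ we have $v_t\le C/n$ by (\ref{nQ}). Therefore
\[
\sum_{\delta g\le t<g}\PP(K_t\ge2,\ \bar Z_t\le Mn)\le Cgp^2\to0,
\]
which proves the first assertion. Finally, by Lemma \ref{Llocal},
\[
\PP(E,\ \tau\ge\delta g,\ X\le\varepsilon n)\le\sum_{1\le j\le\varepsilon n}\Big(\nu(j)+pa\sum_{\delta g\le t<g}\rho_t(j)\Big)\le C\varepsilon^\kappa,
\]
where $C$ depends on $\delta$ but not on $\varepsilon$.
\end{proof}

On $E$, for $1\le t<\tau$, we denote by
\[
S_t=X+\sum_{t<s<\tau}|Y_s|
\]
the total size of the families of age greater than $t$. Thus $S_t=N-D_t$, where $D_t=\sum_{s\le t}|Y_s|$. The next lemma says that $S_t$ is a good estimate of the size of the population $t$ generations ago.

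\begin{lemma}\label{Lnorm}
The sequence $\|(\bar Z_t-N+D_t)_t\|$ is controlled.
\end{lemma}

\begin{proof}
Since $\EE(\bar Z_t-Z_{g-t})^2\le a/\ell$, we have $\EE\|(\bar Z_t-Z_{g-t})_t\|^2\le Cp\sum_{t\le g}Q_t\to0$. The triangle inequality gives
\begin{equation}\label{normD}
\|D\|\le\frac1n\sum_s|Y_s|\sqrt{V_s},
\end{equation}
so $\EE\|D\|\le Cp\sum_s\sqrt{V_s}$. We conclude with Lemma \ref{Lfluct} (ii) and (iii).
\end{proof}

\section{Asymptotic behavior}\label{asym}

\subsection{Proof of Theorem \ref{Tmain}}

We first explain the steps. Let $\Poi_t(z;\cdot)$ be the law of a Poisson point measure on $\mathbb N$ with intensity $pz\rho_t$. If $y$ has $k$ points, then
\begin{equation}\label{ratio}
\Poi_t(z;y)=(z/z')^{k}e^{-pv_t(z-z')}\,\Poi_t(z';y).
\end{equation}
Let $\mathbf P_n$ be the law of $\omega=(\tau,X,(Y_t)_{t<\tau})$ restricted to $E$, and let $\mu(t,j)=\PP(E,\tau=t,X=j)$. The quantities $S_t$, $D_t$ and $N$ are functions of $\omega$. We introduce two further measures,
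\[
\mathbf R_n(\omega)=\mu(\tau,X)\prod_{t<\tau}\Poi_t(S_t;Y_t),\qquad
\mathbf R'_n(\omega)=\mu(\tau,X)\prod_{t<\tau}\Poi_t(N;Y_t).
\]
The measure $\mathbf R_n$ has the same mass as $\mathbf P_n$. Under it, families are created from the oldest to the youngest, at a rate proportional to the total size of those already created. The first step removes the unobserved history of the population.

\begin{proposition}\label{P1}
$\mathbf P_n\lhd\mathbf R_n$.
\end{proposition}

The second step replaces the rate by its final value.

\begin{proposition}\label{P2}
$\mathbf R_n\lhd\mathbf R_n'$.
\end{proposition}

In the third step we use $N$ as a variable in place of $X$. Let $Y=(Y_t\mathbf 1_{\{t<\tau\}}:t\ge1)$, and let $\widehat{\mathbf P}_n$ be the law of $(N,Y)$ restricted to $E$. For $k\ge1$ and a sequence $y=(y_t:t\ge1)$ of point measures with finitely many points in all, put
\[
\mathbf T_n(k,y)=\PP(N=k)\prod_{t\ge1}\Po i_t(k;y_t).
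\]

\begin{proposition}\label{P3}
$\widehat{\mathbf P}_n\lhd\mathbf T_n$.
\end{proposition}

It will then remain to add the mutations of generation $g$.

\subsubsection{Proof of Proposition \ref{P1}}

The argument follows the Hellinger criterion for contiguity \cite[Chapter V]{JS}, but we give it in full. Let $P_t(y)=\PP(Y_t=y\mid\HH_{t+1})$, and on $E$ put
\[
L=\prod_{t<\tau}\frac{\Poi_t(S_t;Y_t)}{P_t(Y_t)} .
\]
The event $\{E,\tau=t,X=j\}$ belongs to $\HH_t$. Conditioning successively on $\HH_2,\HH_3,\dots$, we get $\EE(L;\,E,\,\omega=\omega_0)\le\mathbf R_n(\omega_0)$ for each $\omega_0$. Hence, for every set $B$ and every $C>0$,
\[
\mathbf P_n(B)\le C\,\mathbf R_n(B)+\PP(E,\ L<1/C).
\]
So it suffices to show that the negative part of $\log L$ is controlled.

By Lemma \ref{Lcons} and (\ref{binpoi}), $P_t(y)\le(1-pv_t/\ell)^{-1}\Poi_t(\bar Z_t;y)$. The product over $t<g$ of the factors $(1-pv_t/\ell)^{-1}$ tends to one, by (\ref{nQ}). Thus, on the event described in Lemma \ref{Lgood}, identity (\ref{ratio}) gives
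\[
\log L\ge\sum_{t<\tau}\Delta_t-o(1),\qquad\text{where}\quad\Delta_t=K_t\log\frac{S_t}{\bar Z_t}-pv_t(S_t-\bar Z_t).
\]
Let $\eta_t=pv_t(S_t-\bar Z_t)^2/n$. For $M,y>0$ consider the events
\[
B_t=E\cap\Big\{t<\tau,\ \ S_t,\bar Z_t\in[n/M,Mn],\ \sum_{t\le s<\tau}\eta_s\le y^2\Big\}\in\HH_{t+1}.
\]
Given $\HH_{t+1}$, the variable $K_t$ has mean $pv_t\bar Z_t$ and variance at most $pv_t\bar Z_t$. By Taylor's formula there is $C_M$ such that, on $B_t$,
\[
|\EE(\Delta_t\mid\HH_{t+1})|\le C_M\eta_t,\qquad\mathrm{Var}(\Delta_t\mid\HH_{t+1})\le C_M\eta_t .
\]
Since $\sum_t\eta_t\mathbf 1_{B_t}\le y^2$, the orthogonality of martingale differences yields
\[
\EE\Big|\sum_t\Delta_t\mathbf 1_{B_t}\Big|\le C_My^2+\sqrt{C_M}\,y .
\]
We have $X\le S_t\le N$, and $\sum_{t<\tau}\eta_t$ is controlled by Lemma \ref{Lnorm}. Choose $M$ as in Lemma \ref{Lgood}. Then on $E$, outside an event of small probability, $B_t$ occurs for all $t<\tau$. This is true for every fixed $y>0$ in Case I, and for $y$ large enough in Case II. The claim follows. \qed

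\subsubsection{Proof of Proposition \ref{P2}}

Put $W_s=\sum_{s\le t<\tau}(K_t-pv_tS_t)$. Using (\ref{ratio}), the inequality $\log(S_t/N)\le-D_t/N$ and the identity $N=S_t+D_t$, we obtain
\begin{equation}\label{parts}
\log\frac{\mathbf R_n(\omega)}{\mathbf R_n'(\omega)}
\le\frac1N\sum_{t<\tau}D_t(pv_tN-K_t)
=-\frac1N\sum_{s<\tau}|Y_s|W_s+\frac pN\sum_{t<\tau}v_tD_t^2 .
\end{equation}
The exchange of summations is useful because $D_t$ depends on families created after those of age $t$, whereas $W_s$ is a martingale in the order of creation.

Denote by $\mathbf E$ the integral with respect to $\mathbf R_n$. The law of $(\tau,X)$ is the same as under $\mathbf P_n$. By (\ref{vt}), the conditional mean of $N$ given $(\tau,X)$ is at most $(1+p)^gX\le CX$. By Lemma \ref{Lgood} we may therefore restrict attention to the event $\{X\ge n/M,\ N\le Mn\}$. On it, $B'_s=\{s<\tau,\ S_s\le Mn\}$ occurs for all $s<\tau$.

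On $B_s'$ we have $W_s=\sum_{t\ge s}(K_t-pv_tS_t)\mathbf 1_{B_t'}$. Hence $\mathbf E(W_s^2;B_s')\le MV_s$. Given the older families, $Y_s$ is a Poisson measure with intensity $pS_s\rho_s$, and adding a point to it increases $W_s$ by one. Mecke's formula and (\ref{vt}) then give
\[
\mathbf E\big(|Y_s||W_s|;B_s'\big)\le pMn\,\mathbf E\big(|W_s+1|;B_s'\big)\le pMn\big(1+\sqrt{MV_s}\big).
\]
So the absolute value of the first term on the right of (\ref{parts}) is bounded, on our event, by a variable with integral at most $C_M(pg+p\sum_s\sqrt{V_s})$.

As in (\ref{normD}), the square root of the second term is at most $\sqrt M\,n^{-1}\sum_s|Y_s|\mathbf 1_{B'_s}\sqrt{V_s}$. The integral of this variable is at most $C_Mp\sum_s\sqrt{V_s}$. Both bounds are controlled, by Lemma \ref{Lfluct}. \qed

\subsubsection{Proof of Proposition \ref{P3}}

We know that $\mathbf P_n\lhd\mathbf R_n'$. Since $Y$ has no points of age $\tau$ or more,
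\begin{equation}\label{RT}
\mathbf R_n'(\omega)=\frac{\mu(\tau,X)}{\pi_n(N)}\,\exp\Big(pN\sum_{t\ge\tau}v_t\Big)\,\mathbf T_n(N,Y),\qquad\text{where }\pi_n(k)=\PP(N=k).
\end{equation}
We estimate the first two factors under $\mathbf P_n$, on the event of Lemma \ref{Lgood}.

\emph{Case II.} The exponent in (\ref{RT}) is at most $NQ_\tau\le C_M$, by (\ref{vt}) and (\ref{nQ}). We have $\mu(g,j)=\nu(j)$, and $\mu(t,j)\le pa\rho_t(j)$ for $t<g$. So Lemma \ref{Llocal} gives $\mu(\tau,X)\le C_Mw(\tau)/n$, where $w(g)=1$ and $w(t)=p$ for $t<g$. Furthermore,
\begin{equation}\label{atoms}
\PP\big(0<N\le Mn,\ \pi_n(N)<\varepsilon/n\big)\le M\varepsilon .
\end{equation}
It follows that $\mathbf P_n(\omega)/(w(\tau)\mathbf T_n(N,Y))$ is tight under $\mathbf P_n$. The triple $(\tau,N,Y)$ determines $\omega$, and $\sum_tw(t)\le1+pg\le C$. Summing over $\tau$ gives the claim.

\emph{Case I.} We may assume that $\tau=g$. For every integer $m\ge1$, the exponent in (\ref{RT}) is at most $N(pmgQ_g+Q_{mg})$. Letting $n\to\infty$ and then $m\to\infty$, we see that it tends to zero in probability.

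By Lemmas \ref{Llocal} and \ref{Lgood}, $X\nu(X)-N\nu(N)\to0$ and $X/N\to1$ in probability. The argument of (\ref{atoms}) shows that $X\nu(X)$ is bounded away from zero in probability. Hence $\nu(X)/\nu(N)\to1$. Therefore $\widehat{\mathbf P}_n\lhd\mathbf T_n'$, where $\mathbf T'_n$ is defined as $\mathbf T_n$ with $\nu(k)$ in place of $\pi_n(k)$.

The mass of $\mathbf T_n'$ is at most $\PP(N>0)$, and that of $\widehat{\mathbf P}_n$ is $\PP(N>0)-o(1)$. So the total variation distance between these measures tends to zero. Comparing their first marginals, we get $\sum_{k\ge1}|\nu(k)-\pi_n(k)|\to0$. We may thus replace $\mathbf T_n'$ by $\mathbf T_n$. \qed

\subsubsection{The last generation}\label{last}

We now declare each of the $N$ individuals of generation $g$ a mutant with probability $p$. The families in $Y$ are thinned, and every mutant carries an allele with a single copy. The oldest family keeps a member, except with probability at most $p$. Up to an error $o(1)$, the law of $(N,A)$ on $\{N>0\}$ is therefore the image of $\widehat{\mathbf P}_n$ under this Markov kernel.

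Let $r$ be the proportion of the $N$ individuals who belong to the families in $Y$. By Lemma \ref{Lgood}, we have $r\le r_0$ outside a set of small $\widehat{\mathbf P}_n$-mass, with a constant $r_0<1$ in Case II and with $r_0=r_0(n)\to0$ in Case I. By Proposition \ref{P3}, it suffices to study the image of $\mathbf T_n\mathbf 1_{\{r\le r_0\}}$.

Fix $(N,Y)$. Let $\sigma$ be the joint law of the set of mutants inside $Y$ and the total number of mutants. Let $\sigma'$ be the law obtained when that total is replaced by an independent Poisson variable with mean $pN$. The numbers of mutants inside and outside $Y$ are independent binomial variables. Write $P_\lambda(k)=e^{-\lambda}\lambda^k/k!$. Three applications of (\ref{binpoi}) give
\begin{align*}
\sum\frac{\sigma^2}{\sigma'}
&\le\frac1{(1-p)^3}\sum_{i,k\ge0}\frac{P_{pNr}(k)\,P_{pN(1-r)}(i)^2}{P_{pN}(i+k)}\\
&=\frac1{(1-p)^3}\sum_{i\ge0}P_{pN(1-r)}(i)\,(1-r)^i\sum_{k\ge0}\binom{i+k}kr^k
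=\frac1{(1-p)^3(1-r)} .
\end{align*}
We have $(\sum|\sigma-\sigma'|)^2\le\sum\sigma^2/\sigma'-1$ and $\sum(\sigma-C\sigma')^+\le C^{-1}\sum\sigma^2/\sigma'$. Hence $\sigma\lhd\sigma'$, uniformly over $(N,Y)$ with $r\le r_0$.

Finally, apply $\sigma'$ to the whole measure $\mathbf T_n$. Given $N$, the numbers of thinned families of age $t\ge1$ and size $j$ are independent Poisson variables with means $pN\,\PP(Z_t^{(c)}=j)$. The new singletons supply the term $t=0$. Summing over the ages, we obtain $q_N$. We have proved that, on $\{k\ge1\}$,
\[
\PP(N=k,A=\mathbf m)\ \lhd\ \PP(N=k)\,q_k(\mathbf m).
\]
In other words, $\log^+\Lambda_n$ is controlled. In Case I the two measures, having the same mass, are asymptotically equal in total variation. This is (i). In Case II we add the bound $\EE(\Lambda_n^{-1}\mid N)\le1$, which shows that the negative part of $\log\Lambda_n$ is tight. This gives (ii). \qed

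\subsection{Proof of Theorem \ref{Tsharp}}

We pass to a subsequence along which $p/p_c\to\lambda\in(0,\infty]$. Let $\PP^*$ be the law of $(N,A)$ when $N$ has its true distribution and, given $N$, the sequence $A$ has law $q_N$. We will show that on $\{N>0\}$ the total variation distance between $\PP$ and $\PP^*$ does not tend to zero, so that $\Lambda_n$ does not tend to one. If $\lambda=\infty$, we will find events $B_n\subset\{N>0\}$ such that $\PP(B_n\mid N>0)\to1$ and $\PP^*(B_n)\to0$. Then $\Lambda_n\to\infty$, because $\PP(B_n,\Lambda_n\le C)\le C\,\PP^*(B_n)$.

\subsubsection{The case $\alpha>\sqrt2$}

Here $pg\to\lambda$, and $\lambda<\infty$ by (\ref{regime}). By (\ref{lower}) and (\ref{nQ}), there is $\varepsilon>0$ such that
\[
pn\sum_{j\ge\varepsilon n}G_j\ge c_3\,pn\sum_{g/2\le t\le g}Q_t\ge c .
\]
Suppose that $n/M\le N\le Mn$. Under $q_N$, the probability of having more than $M/\varepsilon$ alleles with at least $\varepsilon n$ copies is then bounded below. Thus $\PP^*(\sum_jjA_j\ge N>0)$ does not tend to zero. Under $\PP$ this event is impossible.

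\subsubsection{The case $\alpha<\sqrt2$}

Here $p_c=n/b(n)^2$ and $np\to\infty$. Let $\gamma_t=\PP(Z_t^{(c)}>0)$. Then $\gamma_t\le Q_t$, $\gamma_{t+1}\le(1-p)\gamma_t$, and $\gamma_t\to Q_t$ for fixed $t$. We consider the normalized number of alleles
\[
J_n=\frac1{\sqrt{np}}\Big(\sum_jA_j-pN\sum_{t\ge0}\gamma_t\Big).
\]
Since $\sum_jG_j=\sum_t\gamma_t\le C$, we have
\begin{equation}\label{varstar}
\EE^*(J_n^2;\,N\le Mn)\le CM .
\end{equation}

Under $\PP$, for $0\le t<g$ and given $Z_{g-t}$, the number of alleles of age $t$ present in generation $g$ is binomial with parameters $(Z_{g-t},p\gamma_t)$. Its $L^2$ distance from $p\gamma_tZ_{g-t}$ is at most $\sqrt{paQ_t}$. We have $\sum_t\sqrt{Q_t}<\infty$ because $\alpha<3/2$. The sum of these numbers of alleles differs from $\sum_jA_j$ by at most one, and $pN\sum_{t\ge g}\gamma_t\le NQ_g$. It follows that
\begin{equation}\label{JU}
J_n=-\sqrt{p/p_c}\;U_n+e_n,\qquad U_n=\frac1{b(n)}\sum_{t=1}^{g-1}\gamma_t(N-Z_{g-t}),
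\end{equation}
where $\EE(e_n^2;\,N\le Mn)\le C_M$.

We claim that $(N/n,U_n)$ converges in law to $(\zeta,c\,\zeta^{1/\alpha}\Sigma)$. Here $c>0$, and $\Sigma$ is an $\alpha$-stable variable independent of $\zeta$, with $\EE e^{-u\Sigma}=e^{u^\alpha}$.

By Lemma \ref{Lfluct} (i) and Potter's bounds, the terms with $t>m$ contribute at most $C\sum_{t>m}Q_t\,t^{1/\alpha+\varepsilon}$ to $\EE|U_n|$. For small $\varepsilon$ this tends to zero as $m\to\infty$, since $1/(\alpha-1)-1/\alpha>1$. For fixed $m$, the same lemma shows that $(Z_{g-t}-N)/n\to0$ for $t\le m$. Apply the stable limit theorem to each of the last $m$ generations in turn. The increments $(Z_{g-s+1}-Z_{g-s})/b(n)$, $1\le s\le m$, converge jointly with $N/n$ to $\zeta^{1/\alpha}\Sigma_s$, where the $\Sigma_s$ are independent copies of $\Sigma$, independent of $\zeta$. So the first $m$ terms of $U_n$ converge to $\beta_m\zeta^{1/\alpha}\Sigma$, with
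\[
\beta_m^\alpha=\sum_{s=1}^m\Big(\sum_{t=s}^mQ_t\Big)^\alpha .
\]
The sequence $\beta_m$ increases to a finite positive limit, again because $1/(\alpha-1)-1/\alpha>1$. The claim follows.

If $\lambda=\infty$, then (\ref{JU}) shows that $|J_n|\to\infty$ in probability under $\PP(\cdot\mid N>0)$. By (\ref{varstar}), $J_n$ is tight under $\PP^*$. We take $B_n=\{N>0,|J_n|>y_n\}$, with $y_n\to\infty$ slowly enough.

If $\lambda<\infty$, suppose that the total variation distance tends to zero. Then (\ref{varstar}), (\ref{JU}) and Chebyshev's inequality give
\[
\PP\big(\sqrt\lambda\,c\,\zeta^{1/\alpha}|\Sigma|>2y,\ 0<\zeta<M\big)\le C_M\,y^{-2}\qquad\text{for all }y>0 .
\]
For large $M$ this contradicts the fact that the tail of $\Sigma$ is of order $y^{-\alpha}$. \qed

\subsection{Proof of Theorem \ref{Tpitman}}

By Lemma \ref{Lgood}, on $\{N>0\}$ the oldest allele is the ancestral one, up to an event of vanishing probability. By Theorem \ref{Tmain} (i), we may suppose that $A$ has law $q_N$. It is enough to treat a deterministic sequence $N$ with $N/n\to z\in(0,\infty)$.

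For $\lambda\in(0,1)$, we have
\[
\varphi_n(\lambda):=\sum_jG_j\big(1-(1-\lambda)^j\big)=\sum_{t\ge0}y_t,\qquad y_0=\lambda,\quad y_{t+1}=1-f\big(1-(1-p)y_t\big).
\]
Let $m$ satisfy $Q_{m+1}<\lambda\le Q_m$. The map $y\mapsto1-f(1-y)$ is increasing and concave and vanishes at zero. By induction,
\[
(1-p)^tQ_{m+1+t}\le y_t\le Q_{m+t}.
\]
Let $\lambda\to0$ in such a way that $p\lambda/\psi(\lambda)\to0$. By (\ref{slack}), this means that $pm\to0$. Karamata's theorem then gives
\begin{equation}\label{karamata}
\varphi_n(\lambda)\sim\sum_{t\ge m}Q_t\sim\frac{\alpha-1}{2-\alpha}\,mQ_m\sim\frac{\lambda^2}{(2-\alpha)\psi(\lambda)} .
\end{equation}

The right side is regularly varying with index $2-\alpha$. As $np\to\infty$, we can choose $\lambda_n\to0$ such that $np\lambda_n^2/\psi(\lambda_n)\to2-\alpha$. As $pg\to0$, we have $n\lambda_n\to\infty$, and so $p\lambda_n/\psi(\lambda_n)\to0$. The sizes of the alleles, multiplied by $\lambda_n$, are the points of a Poisson measure. By (\ref{karamata}), the Laplace exponent of their sum satisfies
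\[
\Psi_n(u)=pN\varphi_n\big(1-e^{-\lambda_nu}\big)\longrightarrow zu^{2-\alpha},\qquad u>0 .
\]
These are Bernstein functions, so their derivatives converge as well.

Use Mecke's formula and the identity $y^{-k}=\int_0^\infty u^{k-1}e^{-uy}\,du/(k-1)!$, as in \cite{P03}. The probability that there is a mutant and that the sample induces the given partition is
\[
\frac1{(k-1)!}\int_0^\infty u^{k-1}e^{-\Psi_n(u)}\prod_{i=1}^r\big|\Psi_n^{(k_i)}(u)\big|\,du .
\]
With $zu^{2-\alpha}$ in place of $\Psi_n$, this expression equals (\ref{pitman}). By Fatou's lemma, its lower limit is at least (\ref{pitman}). The numbers (\ref{pitman}) add up to one over the partitions of $\{1,\dots,k\}$, so convergence follows. \qed

\appendix

\section{Proof of Lemma \ref{Llocal}}\label{appA}

We apply Fourier inversion to the derivative of the generating function, following the approach of Kesten, Ney and Spitzer \cite{KNS} for finite variance. We will prove that for some $\kappa\in(0,1)$,
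\begin{equation}\label{deriv}
|\tilde f_t'(e^{iu})|\le C\min\big(1,Q_t/|u|\big)^{1+2\kappa},\qquad1\le t\le g,\quad|u|\le\pi .
\end{equation}
Since $|\tilde f_t'|\le1$ on the unit disc, we may assume that $c_2|u|>Q_t$, with $c_2$ as in (\ref{lower}).

We first find $r\in\{1,\dots,t\}$ such that
\begin{equation}\label{inside}
Q_r\ge c|u|\qquad\text{and}\qquad|\tilde f_r(e^{iu})|\le1-c_4Q_r,
\end{equation}
for a constant $c_4\in(0,1)$. If $c_2|u|>Q_1$, take $r=1$. This works because $|f(e^{iu})|<1$ for $0<|u|\le\pi$, by our assumption on the support and because $\PP(\xi=0)>0$.

Otherwise, choose $r$ with $Q_{r+1}<c_2|u|\le Q_r$. Since $Q_{r+1}/Q_r\ge c$, on the event in (\ref{lower}) we have $c\le|u|\tilde Z_r\le1$. If $\tilde Z'_r$ is an independent copy of $\tilde Z_r$, then
\[
1-|\tilde f_r(e^{iu})|^2=\EE\big[1-\cos\big(u(\tilde Z_r-\tilde Z_r')\big)\big]\ge\PP(\tilde Z_r'=0)\,\EE\big[1-\cos(u\tilde Z_r)\big]\ge cQ_r .
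\]
This proves (\ref{inside}).

For $r\le k\le t$, let $d_k=1-\tilde f_{k-r}(1-c_4Q_r)$, so that $d_{k+1}=(1-p)(d_k-\psi(d_k))$. The map $y\mapsto y-\psi(y)$ is increasing and concave, and induction gives $c_0c_4Q_k\le d_k\le Q_k$. By the monotone density theorem, $y\psi'(y)/\psi(y)\to\alpha>1$ as $y\to0$. Together with the strict convexity of $\psi$ and (\ref{slack}), this implies
\[
\psi'(d_k)-\frac{\psi(d_k)}{d_k}\ge c\,\frac{\psi(d_k)}{d_k}\ge\frac{c_5}k
\]
for some $c_5>0$. Therefore
\[
\tilde f'(1-d_k)=\frac{d_{k+1}}{d_k}\cdot\frac{1-\psi'(d_k)}{1-\psi(d_k)/d_k}\le\frac{d_{k+1}}{d_k}\,e^{-c_5/k}.
\]
By the chain rule, (\ref{inside}) and the positivity of the coefficients of $\tilde f_{t-r}$,
\[
|\tilde f_t'(e^{iu})|\le\tilde f_{t-r}'(1-d_r)=\prod_{k=r}^{t-1}\tilde f'(1-d_k)\le\frac{Q_t}{c_4Q_r}\Big(\frac rt\Big)^{c_5}.
\]
Potter's bounds give $(r/t)^{c_5}\le C(Q_t/Q_r)^{2\kappa}$ for some $\kappa\in(0,1)$. As $Q_r\ge c|u|$, this proves (\ref{deriv}).

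For $t\ge\delta g$ we have $Q_t\le C/n$. Also $\Phi_t'=\tilde f_t'/(1-p)$, and
\[
j\rho_t(j)=\frac1{2\pi}\int_{-\pi}^\pi e^{-i(j-1)u}\,\Phi_t'(e^{iu})\,du,\qquad j\ge0 .
\]
Now use $|e^{-iju}-e^{-iku}|\le2\min(1,|j-k||u|)^\kappa$ and
\[
\int_{\mathbb R}\big(1+(n|u|)^\kappa\big)\min\big(1,(n|u|)^{-1-2\kappa}\big)\,du\le\frac Cn .
\]
This gives the bound for $\rho_t$. The generating function of $\nu$ is $\Phi_g^{\,a}$, and the modulus of its derivative on the unit circle is at most $a|\Phi_g'|$. The bound for $\nu$ follows in the same way. The last assertion is the case $k=0$. \qed

\section{Proof of Lemma \ref{Lfluct}}\label{appB}

i) For $k\ge2$ and $\lambda\in(0,1]$ we have $(1-\lambda)^k-1+\lambda k\ge c\min(\lambda^2k^2,\lambda k)$. Together with $\psi(\lambda)\ge c\lambda^2$, this gives $\EE\min(\lambda^2\xi^2,\lambda\xi)\le C\psi(\lambda)$. With $b=b(nm)$ and $\lambda=1/b$, we obtain
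\[
nm\,\EE(\xi^2;\xi\le b)\le Cb^2,\qquad nm\,\EE(\xi;\xi>b)\le Cb .
\]
Write $\xi-1$ as the sum of the centered versions of $\xi\mathbf 1_{\{\xi\le b\}}$ and $\xi\mathbf 1_{\{\xi>b\}}$. This splits $(Z_{g-m+s}-Z_{g-m}:0\le s\le m)$ into two martingales. The expected number of individuals who reproduce during these $m$ generations is $am\le Cnm$. So the first martingale has terminal $L^2$ norm at most $Cb$, and the second has expected total variation at most $Cb$. Doob's inequality gives (i).

ii) Split the ages into dyadic blocks. By (i) and $b(2k)\le2b(k)$,
\[
\EE\|(Z_{g-t}-N)_t\|\le C\sum_{k:\,2^k\le g}\sqrt{V_{2^k}}\,\frac{b(n2^k)}n\le Ch_n .
\]
The last inequality holds because $V_t$ and $b(nt)/(nt)$ are decreasing. For the second bound, $b(nt)/(nt)\ge b(ng)/(ng)\ge1/g$, so $p\sum_t\sqrt{V_t}\le pg\,h_n\le Ch_n$.

iii) Put
\[
\beta=\frac1{\alpha-1},\qquad\chi=\frac1\alpha-\frac{\beta-1}2=\frac{\alpha^2-2}{2\alpha(\alpha-1)},
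\]
and let $\varepsilon>0$ be small. For $t\le g$, Potter's bounds give $nQ_t\le C(g/t)^{\beta+\varepsilon}$ and $b(nt)\le Cn(t/g)^{1/\alpha-\varepsilon}$. Hence $V_t\le Cpg\,(g/t)^{\beta-1+\varepsilon}$, and
\[
h_n\le C\sqrt{pg}\,\sum_{t=1}^g\frac1t\Big(\frac tg\Big)^{\chi-2\varepsilon}.
\]
If $\alpha>\sqrt2$, then $\chi>0$ and the sum is bounded, as required. If $\alpha=\sqrt2$, the sum is at most $Cg^{2\varepsilon}$. This justifies Remark \ref{Rages}, since the proofs of Theorems \ref{Tmain} and \ref{Tpitman} use $p_c$ only through the fact that $h_n$ and $pg$ are controlled.

If $\alpha<\sqrt2$, we use instead $V_t\le Cpn\,t^{1-\beta+\varepsilon}$ and $b(nt)\le Cb(n)\,t^{1/\alpha+\varepsilon}$. Since $\chi<0$,
\[
h_n\le C\sqrt{pn}\,\frac{b(n)}n\sum_{t\ge1}t^{\chi-1+2\varepsilon}\le C\sqrt{p\,b(n)^2/n}\,.
\]
This completes the proof. \qed

\end{document}
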